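\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newenvironment{announce}[1]
  {\par\medskip\noindent{\bfseries #1.}\ \itshape}{\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SI}{\mathbb{S}^1}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\ls}{\mathbb{L}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mk}{\mathsf{M}}
\newcommand{\Er}{\mathsf{E}}
\newcommand{\al}{\alpha}

\begin{document}

\title{The String Bracket from a Theta Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Three closed curves in a manifold can touch in a row in three ways,
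according to which one is in the middle. These are the edges of a
theta graph. By counting winding numbers in the product of this graph
with four circles, we give a short proof of the theorem of Chas and
Sullivan that string homology is a graded Lie algebra. The same count
gives their Batalin--Vilkovisky algebra.
\end{abstract}

\section{Introduction}

The circle acts on the free loop space $\ls=\Map(\SI,M)$ of a manifold
$M$ by rotation, and the equivariant homology of $\ls$ is called the
{\em string homology} of $M$. We give a new proof of the main theorem
of Chas and Sullivan \cite{CS}.

\begin{announce}{Theorem~\ref{main}}
Let $M$ be an oriented smooth or combinatorial manifold of dimension
$d$. The string bracket makes the string homology of $M$ a graded Lie
algebra of degree $2-d$, naturally for orientation preserving open
embeddings.
\end{announce}

The manifold need not be compact or simply connected, and the
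coefficients may lie in any commutative ring.

The bracket is built from two operations on the ordinary homology of
$\ls$. The loop product $\bullet$ composes loops where their marked
points meet, and the operator $\Delta$ moves the marked point once
around. Each term of the Jacobi identity comes from an expression
$\Delta(a\bullet b)\bullet c$, in which a third loop travels around a
figure eight. For half of the trip the first loop is in the middle,
and for the other half the second is. So the trip runs over two of the
three edges of a theta graph $\Theta$, and the three trips together
run over each edge once in each direction.

We record the marked points of the three incoming loops and of the
outgoing loop by four circle coordinates. The trips become closed
paths $\lambda_0,\lambda_1,\lambda_2$ in
$P=\SI\times\Theta\times(\SI)^3$. Reading off coordinates gives
\[
\lambda_0+\lambda_1+\lambda_2=
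\text{the sum of the four circle factors}\qquad\text{in }H_1(P).
\]
This is a seven term relation between $\bullet$ and $\Delta$. In
string homology the four terms on the right vanish, and the Jacobi
identity remains. Keeping all seven terms gives the result which
underlies the main theorem in \cite{CS}.

\begin{announce}{Theorem~\ref{BV}}
With the operations $\bullet$ and $\Delta$, the homology of $\ls$,
shifted down by $d$, is a Batalin--Vilkovisky algebra.
\end{announce}

To make this picture into a proof we must intersect in families. We do
so by capping with Thom classes. The resulting cycles lie only near
the locus where the loops meet. But by Tietze's theorem, composition
of loops extends to a neighborhood of that locus, uniquely up to
homotopy. Hence every formula need only be checked where the loops
meet exactly.

The proof in \cite{CS} works with transversal chains. It passes
through an auxiliary operation $\ast$, a Gerstenhaber bracket, and two
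two-parameter chain homotopies. The cancellation in pairs is already
drawn in Figure~1 of \cite{CS}, and it is written out for transversal
cycles in \cite[Appendix~B]{CFP}. On that route one has to arrange the
transversality of iterated intersections, including along the triple
points where the cancelling pieces have their boundaries. The approach
of Cohen, Jones and Voronov \cite{CJ,CV} uses Thom collapse maps of
loop spaces, an action of the cactus operad, its equivalence with the
framed disc operad, and Getzler's computation \cite{Ge1} of the
homology of the latter. Other constructions use bordism \cite{Ch},
moduli spaces of graphs \cite{God,DPR}, or de Rham chains \cite{Ir}.
The proof below needs no transversal cycles, chain homotopies,
operads, geodesics or tubular neighborhoods in loop spaces, and it
quotes no result of string topology.

Several of its ingredients are borrowed. Defining the product by a cap
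product, with short geodesics closing the gaps, is described by
Sullivan \cite{Su} and carried out by Hingston and Wahl \cite{HW}. We
use the sign in \cite{HW}, and the proof of commutativity by rotation
found there. Capping into all neighborhoods of a closed set is
classical \cite[VIII.7]{Do}. Drummond-Cole, Poirier and Rounds
\cite{DPR} patch Thom classes over a whole complex of string diagrams;
we patch them over three edges. The space $P$ is a form of the space
of normalized cacti with three lobes \cite{Ka}, and $\Theta$ is a
spine of the moduli space which gives the Jacobi identity in
\cite{Ge2}. The relation in $H_1(P)$ is the homological form of the
lantern relation, from which Kuribayashi and Menichi \cite{KM} derive
the seven term relation once a homological conformal field theory is
given. Tamanoi \cite{Ta} identifies the loop bracket with the
deviation of $\Delta$ by comparing parametrizations of one family of
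pairs of loops, and our treatment of triples is close to his in
spirit. The contribution here is the short route through these ideas.
Product coordinates on $P$ reduce the relation to a count, and the
extension lemma takes the place of the geometric constructions and
their compatibilities.

\begin{center}{\bf Table of contents}\end{center}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Introduction.
\item Cap products with supports and the loop product $\bullet$.
\item Commutativity and associativity, from rotating the outgoing loop.
\item One Thom class and one outgoing loop over the theta graph.
\item The operator $\Delta$, seven closed paths, and the seven term
relation.
\item The string bracket, the Jacobi identity, and the case of surfaces.
\end{enumerate}

\section{The loop product $\bullet$}

Manifolds are second countable. If $M$ has a boundary we replace it by
its interior, which does not change the equivariant homotopy type of
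$\ls$. We put $\SI=\R/\Z$ and write $(R_s\al)(t)=\al(s+t)$ for the
rotation of a loop $\al$. The arc $\al[s,t]$ is the restriction of
$\al$ to $[s,t]$. It has length $t-s$, and a whole loop has length
$1$. A word in arcs whose ends match denotes the loop which runs
through them in order, spending on each a time proportional to its
length. The coordinates of $\ls^2$ and $\ls^3$ are called
$\al_0,\al_1,\al_2$.

For a closed subset $Z$ of a metrizable space $X$, such as $\ls^n$, we
write $H^*(X|Z)=H^*(X,X\setminus Z)$, and likewise in homology. We
call $Z$ the {\em support} of these classes. The cup product $uv$ is
supported on the intersection of the supports of $u$ and $v$. A class
keeps its name when it is pulled back along a projection. We use the
naturality of the cap product and the rules \cite[VII.12]{Do}
\begin{equation}\label{cap}
\begin{gathered}
v\cap(u\cap x)=(vu)\cap x,\\
(u\times v)\cap(x\times y)=(-1)^{\deg v\,\dim x}(u\cap x)\times(v\cap y).
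\end{gathered}
\end{equation}
They hold for all our relative classes, since these are relative to
open sets.

The orientation of $M$ gives the Thom class
$\tau\in H^d(M\times M|\,\text{diagonal})$. It is the unique class
which, in each oriented chart, is the pullback of the generator of
$H^d(\R^d|0)$ by $(p,q)\mapsto p-q$. For maps $f,g\colon X\to M$ put
$\tau(f,g)=(f,g)^*\tau$. This class is supported on $\{f=g\}$, and one
should think of it as imposing that equation. The description in
charts gives
\begin{equation}\label{swap}
\tau(g,f)=(-1)^d\tau(f,g).
\end{equation}
We abbreviate $\tau(\al_i(0),\al_j(0))$ to $\tau_{ij}$.

Once an equation has been imposed, we want to use maps which are
defined only on its solutions. The following classical fact allows
this.

\begin{lem}\label{extend}
Let $Z$ be closed in a metrizable space $X$. A map from $Z$ to $M$ or
to $\ls$ extends to an open neighborhood of $Z$. Any two extensions
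are homotopic relative to $Z$ on a smaller neighborhood.
\end{lem}

\begin{proof}
We are given a map $Z\times K\to M$, where $K$ is a point or a circle.
Embed $M$ as a retract of an open set $O\subset\R^n$. By Tietze's
theorem the map extends to $X\times K\to\R^n$. As $K$ is compact, the
points $p$ for which $\{p\}\times K$ lands in $O$ form an open
neighborhood of $Z$. There we compose with the retraction. Given two
extensions $f_0,f_1$, treat $(1-t)f_0+tf_1$ in the same way, with
$K\times[0,1]$ in place of $K$.
\end{proof}

\begin{defi}\label{calculus}
Let $u\in H^k(X|Z)$.

(a) Let $F\colon Z\to\ls$ be a map and $x\in H_n(X)$. Extend $F$ to
$\tilde F\colon U\to\ls$, with $U$ open, and let $x_U$ be the image of
$x$ in $H_n(X|Z)\cong H_n(U|Z)$. Then $u\cap x_U\in H_{n-k}(U)$, and
we put
\[
F_*(u\cap x)=\tilde F_*(u\cap x_U)\in H_{n-k}(\ls).
\]

(b) Let $f,g\colon Z\to M$ be maps and let $Z'\subset Z$ be the set
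where they agree. Extend them to $\tilde f,\tilde g\colon U\to M$ and
put
\[
\tau(f,g)\,u=\tau(\tilde f,\tilde g)\,u\in
H^{d+k}(U|Z')\cong H^{d+k}(X|Z').
\]
\end{defi}

Neither class changes when $U$ shrinks. So by Lemma~\ref{extend}
neither depends on the extensions. Indeed, in (a) homotopic maps agree
on homology. In (b) homotopies relative to $Z$ give a class in
$H^{d+k}(U\times[0,1]\,|\,Z'\times[0,1])$, whose restrictions to the
two ends agree. We shall use three rules.

\begin{description}
\item[Naturality.] Construction (b) commutes with pullback along any
map $h\colon X'\to X$ of metrizable spaces, and
$F_*(u\cap h_*x')=(Fh)_*(h^*u\cap x')$. To see this, compose the
extensions with $h$.
\item[Substitution.] For $f,g\colon X\to M$, the product
$\tau(f,g)\,u$ depends only on the restrictions of $f$ and $g$ to $Z$.
This is the independence just proved for (b). For example,
$\tau_{12}\tau_{01}=\tau_{02}\tau_{01}$.
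\item[Reparametrization.] The class $F_*(u\cap x)$ does not change if
all the loops of $F$ are precomposed with one fixed degree one map of
$\SI$. Such a map induces a self-map of $\ls$ homotopic to the
identity.
\end{description}

The {\em loop homology} is $\HH_*=H_{*+d}(\ls)$, with degree
$|a|=\dim a-d$. On the support of $\tau_{01}$ in $\ls^2$ we have the
composition $\mu(\al_0,\al_1)=\al_0\al_1$.

\begin{defi}
The {\em loop product} $\HH_i\otimes\HH_j\to\HH_{i+j}$ is
\[
a\bullet b=(-1)^{d|a|}\mu_*\big(\tau_{01}\cap(a\times b)\big).
\]
\end{defi}

\begin{rem}\label{same}
This is the product of \cite{CS}, with the orientation convention
fixed by the formula above. Suppose that $a$ and $b$ are cycles
parametrized by $K$ and $K'$, with transversal marked points. By
naturality we may compute in $K\times K'$. There $\tau_{01}$ becomes
the Thom class of the locus where the marked points agree. Capping
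with it gives the intersection cycle, and on that cycle $\mu$ composes
the loops. See also \cite{HW}. No proof below depends on this remark.
\end{rem}

\begin{lem}\label{iterate}
Let $a=F_*(u\cap x)$ as in Definition~\ref{calculus}, and let
$c\in\HH_*$. If $\gamma$ denotes the last coordinate of $X\times\ls$,
then
\[
a\bullet c=(-1)^{d|a|}\mu(F,\gamma)_*
\Big(\big(\tau(F(0),\gamma(0))\,u\big)\cap(x\times c)\Big).
\]
\end{lem}

\begin{proof}
On $U\times\ls$ put $y=x_U\times c$ and
$v=\tau(\tilde F(0),\gamma(0))$. By \eqref{cap},
$a\times c=(\tilde F\times1)_*(u\cap y)$. Naturality gives
\[
a\bullet c=(-1)^{d|a|}\mu(\tilde F,\gamma)_*\big(v\cap(u\cap y)\big).
\]
Excise to a neighborhood of the support of $v$ to which
$\mu(\tilde F,\gamma)$ extends. There $v\cap(u\cap y)=(vu)\cap y$, and
the extension is also an extension of $\mu(F,\gamma)$ from the support
of $vu$.
\end{proof}

\section{Commutativity and associativity of $\bullet$}

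On $\ls^3$ consider the class $\omega=\tau_{02}\tau_{01}$ of degree
$2d$, with support
\[
Z_0=\{\al_0(0)=\al_1(0)=\al_2(0)\}.
\]
Put $\langle a,b,c\rangle=(-1)^{d|b|}a\times b\times c$.
Lemma~\ref{iterate} and reparametrization give
\begin{equation}\label{triple}
(a\bullet b)\bullet c=
(\al_0\al_1\al_2)_*\big(\omega\cap\langle a,b,c\rangle\big).
\end{equation}
Let $\sigma(\al_0,\al_1,\al_2)=(\al_1,\al_2,\al_0)$. Then
\begin{equation}\label{cyclic}
\sigma^*\omega=\omega,\qquad
\sigma_*\big((-1)^{|a||c|}\langle a,b,c\rangle\big)
=(-1)^{|b||a|}\langle b,c,a\rangle.
\end{equation}
For the first equation, \eqref{swap}, graded commutativity of the cup
product, and substitution give
$\sigma^*\omega=\tau_{10}\tau_{12}=\tau_{12}\tau_{01}
=\tau_{02}\tau_{01}$. The second follows from
$\sigma_*(a\times b\times c)=(-1)^{(|a|+d)(|b|+|c|)}\,b\times c\times a$.

\begin{prop}\label{algebra}
The loop product is graded commutative and associative.
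\end{prop}

\begin{proof}
The exchange of the two factors of $\ls^2$ carries $a\times b$ to
$(-1)^{(|a|+d)(|b|+d)}b\times a$. It multiplies $\tau_{01}$ by
$(-1)^d$ and replaces $\mu$ by $R_{1/2}\mu$. By naturality and
reparametrization, $b\bullet a=(-1)^e a\bullet b$ with
\[
e=d|b|+(|a|+d)(|b|+d)+d+d|a|\equiv|a||b|\pmod 2.
\]
In the same way $\al_1\al_2\al_0=R_{1/3}(\al_0\al_1\al_2)$. So
\eqref{triple}, \eqref{cyclic} and commutativity give
\[
(a\bullet b)\bullet c=(-1)^{|a|(|b|+|c|)}(b\bullet c)\bullet a
=a\bullet(b\bullet c).\qedhere
\]
\end{proof}

\section{Three loops and the theta graph}

We now let one of three touching loops slide around another. The next
lemma lets us patch and compare the Thom classes of such motions one
edge at a time.

\begin{lem}\label{patch}
Let $\Gamma$ be a graph with two vertices and finitely many edges, each
joining one vertex to the other. Let $Z\subset\Gamma\times\ls^3$ be a
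closed set whose fiber over each vertex is $Z_0$. Suppose that over
each closed edge we are given a class of degree $2d$ supported on $Z$,
and that these classes agree over the vertices. Then they are the
restrictions of a unique class in $H^{2d}(\Gamma\times\ls^3|Z)$.
\end{lem}

\begin{proof}
The set $Z_0$ is the preimage of the diagonal $M\subset M^3$ under the
fibration $\ls^3\to M^3$ which evaluates at $0$. This diagonal has
codimension $2d$, so $(M^3,M^3\setminus M)$ is $(2d-1)$-connected by
general position. By homotopy lifting, so is
$(\ls^3,\ls^3\setminus Z_0)$. Hence $H^{2d-1}(\ls^3|Z_0)=0$.

For a subgraph $A$, let $h^*(A)$ be the cohomology of $A\times\ls^3$
with support in the part of $Z$ over $A$. Let $V$ be the set of the
two vertices. Adding an edge $e$ to a nonempty union $A$ of other
edges gives the Mayer--Vietoris sequence
\[
0=h^{2d-1}(V)\to h^{2d}(A\cup e)\to h^{2d}(A)\oplus h^{2d}(e)
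\to h^{2d}(V),
\]
and the lemma follows by induction.

The sequence is valid for the following reason. Let $W$ be either
$(A\cup e)\times\ls^3$ or the complement of $Z$ in it. Consider the
points $(\theta,\al)$ such that $\theta$ is less than half an edge
away from a vertex $v$ and $[v,\theta]\times\{\al\}\subset W$. They
form an open set, which slides along the edges onto the part of $W$
over $V$. So the parts of $W$ over $A$ and over $e$ form an excisive
couple.
\end{proof}

Let $\Theta$ be the graph with two vertices and three edges
$e_0,e_1,e_2\colon[0,1]\to\Theta$, all running from the first vertex
to the second. Subscripts are read modulo $3$. Over the point
$e_i(t)$ we put $\al_i$ in the middle, attaching $\al_{i+1}$ to it at
time $t$ and $\al_{i+2}$ at time $0$. The class which imposes these
equations, and the outgoing loop defined on its support, are
\begin{equation}\label{edge}
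\begin{aligned}
u_i&=\tau\big(\al_i(0),\al_{i+2}(0)\big)\,
     \tau\big(\al_i(t),\al_{i+1}(0)\big),\\
G_i(t,\al)&=\al_i[0,t]\;\al_{i+1}\;\al_i[t,1]\;\al_{i+2}.
\end{aligned}
\end{equation}
Let $Z\subset\Theta\times\ls^3$ be the union of the three supports.
Its fiber over each vertex is $Z_0$.

\begin{prop}\label{theta}
There is a class $u\in H^{2d}(\Theta\times\ls^3|Z)$ which restricts to
$u_i$ over each $e_i$. There is a continuous map $G\colon Z\to\ls$ with
\[
G(e_i(t),\al)=R_{i(1-2t)/3}\,G_i(t,\al),\qquad i=0,1,2.
\]
\end{prop}

\begin{proof}
Over either vertex $u_i$ restricts to $(\sigma^i)^*\omega=\omega$, so
Lemma~\ref{patch} gives $u$. The values of $G_i$ at the vertices are
\[
\begin{array}{c|ccc}
 & i=0 & i=1 & i=2\\ \hline
t=0 & \al_1\al_0\al_2 & \al_2\al_1\al_0 & \al_0\al_2\al_1\\
t=1 & \al_0\al_1\al_2 & \al_1\al_2\al_0 & \al_2\al_0\al_1
\end{array}
\]
The rotation $R_{i/3}$ turns the $i$-th entry of the first row into
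$\al_1\al_0\al_2$, and $R_{-i/3}$ turns the $i$-th entry of the second
into $\al_0\al_1\al_2$. So the three formulas for $G$ agree over the
vertices.
\end{proof}

\section{The operator $\Delta$}

For $a\in\HH_*$, let $\Delta a$ be the image of $[\SI]\times a$ under
the action $(s,\al)\mapsto R_s\al$. For a class $v\in H^k(X|Z')$ and a
map $F\colon Z'\to\ls$, the second rule in \eqref{cap}, applied to the
extension $R_s\tilde F$ on $\SI\times U$, gives
\begin{equation}\label{rotate}
\Delta\big(F_*(v\cap x)\big)
=(-1)^k(R_sF)_*\big(v\cap([\SI]\times x)\big).
\end{equation}
Apply this to $a\bullet b$, and then apply Lemma~\ref{iterate}. The
exponents of the signs add up to
$d|a|+d+d(|a|+|b|+1)\equiv d|b|$, so
\begin{equation}\label{trip}
\Delta(a\bullet b)\bullet c=
\mu\big(R_s(\al_0\al_1),\al_2\big)_*
\big(\eta\cap([\SI]\times\langle a,b,c\rangle)\big),
\end{equation}
where $\eta$ is the class
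$\tau\big((\al_0\al_1)(s),\al_2(0)\big)\,\tau_{01}$ on
$\SI\times\ls^3$.

We shall find this family inside the family of the last section, once
all four marked points are allowed to move. Put
$P=\SI\times\Theta\times(\SI)^3$. For $r\in(\SI)^3$ let $R_r$ rotate
the three coordinates of $\ls^3$ separately. Let $\hat u$ be the
pullback of $u$ by
\[
P\times\ls^3\to\Theta\times\ls^3,\qquad
(w,\theta,r,\al)\mapsto(\theta,R_r\al),
\]
and on its support put $\hat G=R_wG(\theta,R_r\al)$. Fix
$a,b,c\in\HH_*$. We obtain a homomorphism
\[
\Phi\colon H_1(P;\Z)\to\HH_*,\qquad
\Phi(\lambda)=(-1)^{|a||c|}\,
\hat G_*\big(\hat u\cap(\lambda\times\langle a,b,c\rangle)\big).
\]

Over the edge $e_i$ we use the coordinates
\[
p_i(w,t,r)=\big(w-i(1-2t)/3,\;e_i(t),\;r\big)\in P,\qquad i=0,1,2.
\]
In them $\hat u$ is $u_i$ with $R_r\al$ in place of $\al$, and
$\hat G=R_wG_i(t,R_r\al)$. At the vertices, for every $i$ modulo $3$,
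\begin{equation}\label{change}
p_{i+1}(w,0,r)=p_i(w-\tfrac13,0,r),\qquad
p_{i+1}(w,1,r)=p_i(w+\tfrac13,1,r).
\end{equation}
Let $\varepsilon_0,\varepsilon_1,\varepsilon_2$ be the standard basis
of $\R^3$. With $s\in\SI$ and $t\in[0,1]$, define seven maps
$\SI\to P$ by
\begin{gather*}
\zeta(s)=p_0(s,1,0),\qquad \rho_i(s)=p_i(0,1,s\varepsilon_i),\\
\lambda_i\big(\tfrac t2\big)=p_i(0,\,1-t,\,t\varepsilon_i),\qquad
\lambda_i\big(\tfrac{1+t}2\big)=p_{i+1}\big(\tfrac{1+t}3,\,t,\,0\big).
\end{gather*}
The two halves of $\lambda_i$ match at both ends by \eqref{change}.

\begin{lem}\label{count}
In $H_1(P;\Z)$ we have
$\lambda_0+\lambda_1+\lambda_2=\zeta+\rho_0+\rho_1+\rho_2$.
\end{lem}

\begin{proof}
The classes $\zeta,\rho_0,\rho_1,\rho_2$ are those of the four circle
factors. We project the left side to each factor of $P$.

In $\Theta$ the path $\lambda_i$ gives $e_{i+1}-e_i$, and these cycles
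add up to zero. In $(\SI)^3$ it goes once around the $i$-th circle.

The first coordinate is $w-j(1-2t)/3$ over $e_j(t)$. Each edge is
traversed once in each direction, so the second term contributes
nothing to the total winding number. The term $w$ is constant on the
first half of each $\lambda_i$ and grows by $1/3$ on the second. The
total winding number is therefore $1$.
\end{proof}

\begin{lem}\label{values}
We have
\begin{align*}
\Phi(\zeta)&=(-1)^{|a||c|}\,\Delta(a\bullet b\bullet c),\\
\Phi(\rho_0)&=(-1)^{|a||c|}\,(\Delta a)\bullet b\bullet c,\\
\Phi(\lambda_0)&=(-1)^{|a||c|}\,\Delta(a\bullet b)\bullet c.
\end{align*}
Raising the subscript of $\rho_i$ or $\lambda_i$ by one replaces
$(a,b,c)$ by $(b,c,a)$ on the right.
\end{lem}

\begin{proof}
By naturality we may pull $\hat u$ and $\hat G$ back to
$\SI\times\ls^3$ along each path.

Along $\zeta$ they become $\omega$ and $R_s(\al_0\al_1\al_2)$. The
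first formula follows from \eqref{triple} and \eqref{rotate}, since
$\omega$ has even degree.

Along $\rho_0$ they become the pullbacks of $\omega$ and
$\al_0\al_1\al_2$ by $(s,\al)\mapsto(R_s\al_0,\al_1,\al_2)$. This map
sends $[\SI]\times\langle a,b,c\rangle$ to
$\langle\Delta a,b,c\rangle$, so \eqref{triple} gives the second
formula.

Along $\lambda_0$ we read them off from \eqref{edge}. On the first
half we use $u_0$ and $G_0$ at $(1-t,R_t\al_0,\al_1,\al_2)$. On the
second we use $u_1$ and $R_{(1+t)/3}G_1$ at $(t,\al)$. The result is
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
s & \text{class} & \text{outgoing loop}\\ \hline
t/2 & \tau(\al_0(t),\al_2(0))\,\tau_{01}
    & \al_0[t,1]\;\al_1\;\al_0[0,t]\;\al_2\\
(1+t)/2 & \tau_{10}\,\tau(\al_1(t),\al_2(0))
    & \al_1[t,1]\;\al_0\;\al_1[0,t]\;\al_2
\end{array}
\]
By \eqref{swap} and graded commutativity, the second class equals
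$\tau(\al_1(t),\al_2(0))\,\tau_{01}$. Now $(\al_0\al_1)(s)$ is
$\al_0(t)$ in the first row and $\al_1(t)$ in the second. So the
pullback of $\hat u$ has the same support as $\eta$, and it agrees
with $\eta$ over each half of the circle. The fiber of this support
over $s=0$ and $s=1/2$ is $Z_0$. By the uniqueness in
Lemma~\ref{patch}, the pullback equals $\eta$.

In both rows the outgoing loop runs through $R_s(\al_0\al_1)$ during
$[0,2/3]$ and through $\al_2$ during $[2/3,1]$. This is a fixed
reparametrization of $\mu(R_s(\al_0\al_1),\al_2)$, so \eqref{trip}
gives the third formula.

Finally, the formulas \eqref{edge} and the definitions of $\rho_i$ and
$\lambda_i$ are cyclic in $i$. Thus the class and outgoing loop along
$\rho_{i+1}$ or $\lambda_{i+1}$ are the pullbacks by $1\times\sigma$
of those along $\rho_i$ or $\lambda_i$. The last assertion follows
from naturality and \eqref{cyclic}.
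\end{proof}

Applying $\Phi$ to Lemma~\ref{count} gives the {\em seven term
relation}
\begin{equation}\label{seven}
\sum_{\mathrm{cyclic}}(-1)^{|a||c|}
\big(\Delta(a\bullet b)\bullet c-(\Delta a)\bullet b\bullet c\big)
=(-1)^{|a||c|}\Delta(a\bullet b\bullet c),
\end{equation}
where the sum is over the three cyclic permutations of $(a,b,c)$.

\begin{theo}\label{BV}
$(\HH_*,\bullet,\Delta)$ is a Batalin--Vilkovisky algebra. That is:
\begin{enumerate}
\item[(1)] the product $\bullet$ is graded commutative and associative;
\item[(2)] $\Delta^2=0$;
\item[(3)] the operation
$\{a,b\}=(-1)^{|a|}\big(\Delta(a\bullet b)-\Delta a\bullet b\big)
-a\bullet\Delta b$ is a graded derivation in each variable.
\end{enumerate}
\end{theo}

\begin{proof}
Part (1) is Proposition~\ref{algebra}. For (2), $\Delta^2$ is the
action of the image of $[\SI]\times[\SI]$ under addition, and this
image lies in $H_2(\SI)=0$. For (3), reorder the factors in
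\eqref{seven}. Omitting the symbol $\bullet$, we get
\begin{align*}
\Delta(abc)={}&\Delta(ab)c+(-1)^{|a|}a\Delta(bc)
 +(-1)^{(|a|+1)|b|}b\Delta(ac)\\
&-(\Delta a)bc-(-1)^{|a|}a(\Delta b)c-(-1)^{|a|+|b|}ab\Delta c.
\end{align*}
This is the equation
$\{a,bc\}=\{a,b\}c+(-1)^{(|a|+1)|b|}b\{a,c\}$ with the brackets
written out. The statement for the other variable follows, because (1)
gives $\{a,b\}=-(-1)^{(|a|+1)(|b|+1)}\{b,a\}$.
\end{proof}

\section{The string bracket}

The string homology $\hh_*$ is the homology of the base of the
principal circle bundle
\[
\pi\colon\ls\times E\SI\longrightarrow(\ls\times E\SI)/\SI,
\]
whose total space is homotopy equivalent to $\ls$. Its Gysin sequence
contains two consecutive maps
\[
\hh_{n-1}\xrightarrow{\ \Mk\ }H_n(\ls)\xrightarrow{\ \Er\ }\hh_n,
\]
called {\em mark} and {\em erase} in \cite{CS}. Here $\Er=\pi_*$, and
$\Mk$ is the transfer. The transfer is natural for bundle maps, and
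for a trivial bundle it is $x\mapsto[\SI]\times x$. Exactness gives
$\Er\Mk=0$. The pullback of the bundle along $\pi$ is trivial, and it
maps to $\ls\times E\SI$ by the circle action, so $\Mk\Er=\Delta$.
Consequently
\begin{equation}\label{kill}
\Delta\Mk=0,\qquad \Er\Delta=0.
\end{equation}

For $x\in\hh_*$ put $|x|=\dim x-d$. As in \cite{CS}, the {\em string
bracket} is
\[
[x,y]=(-1)^{|x|}\,\Er(\Mk x\bullet\Mk y).
\]

\begin{theo}\label{main}
Let $M$ be an oriented smooth or combinatorial manifold of dimension
$d$. The string bracket makes $\hh_*$ a graded Lie algebra of degree
$2-d$. That is, it maps $\hh_i\otimes\hh_j$ to $\hh_{i+j+2-d}$, and
\[
[x,y]=-(-1)^{|x||y|}[y,x],\qquad
\sum_{\mathrm{cyclic}}(-1)^{|x||z|}\,[[x,y],z]=0.
\]
Orientation preserving open embeddings, and in particular orientation
preserving homeomorphisms, induce maps of Lie algebras.
\end{theo}

\begin{proof}
Each $\Mk$ raises dimension by $1$ and $\bullet$ lowers it by $d$,
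which gives the degree. Put $a=\Mk x$, $b=\Mk y$ and $c=\Mk z$, so
that $|a|=|x|+1$, and similarly for $b$ and $c$. By commutativity,
\[
[y,x]=(-1)^{|y|+(|x|+1)(|y|+1)}\,\Er(a\bullet b)
=-(-1)^{|x||y|}[x,y].
\]

Apply $\Er$ to \eqref{seven}. By \eqref{kill} the right side vanishes,
and so do $\Delta a$, $\Delta b$ and $\Delta c$. What remains is
\[
\sum_{\mathrm{cyclic}}(-1)^{|a||c|}\,
\Er\big(\Delta(a\bullet b)\bullet c\big)=0.
\]
Since $\Mk\Er=\Delta$ and $|[x,y]|=|x|+|y|+2$, we have
$[[x,y],z]=(-1)^{|y|}\Er(\Delta(a\bullet b)\bullet c)$. The displayed
summand is therefore
\[
(-1)^{|x|+|y|+|z|+1}\,(-1)^{|x||z|}\,[[x,y],z].
\]
The first sign is common to the three summands, and the Jacobi
identity follows.

An orientation preserving open embedding pulls the Thom class back to
the Thom class, and it commutes with composition and rotation of
loops. By naturality the induced maps commute with $\bullet$, $\Mk$
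and $\Er$, and hence with the bracket.
\end{proof}

\begin{ex}
Let $d=2$, and let $x,y\in\hh_0$ be the classes of two transversal
closed curves $\al,\beta$. Then $\Mk x\times\Mk y$ is represented by
the torus of pairs $(R_s\al,R_t\beta)$. On this torus $\tau_{01}$ is
supported at the finitely many points where $\al(s)=\beta(t)$, and
capping with it counts them with their intersection signs. So $[x,y]$
is the signed sum, over the crossings, of the curves obtained by
composing $\al$ and $\beta$ there. As in \cite[Example~7.1]{CS}, we
recover Goldman's bracket \cite{Gol}.
\end{ex}

\end{document}
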